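\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\wh}{\widehat}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hd}{top}
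\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fac}{Fac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Generalized minors are pointed in every seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study principal generalized minors of arbitrary weight on the Coxeter double Bruhat cells of a symmetrizable Kac-Moody group.
We prove that every such minor, classical or quantum, is pointed in every seed at the tropical point defined by its weight.
It follows that all classical and quantum acyclic cluster monomials are minors, and that any choice of one minor for each weight gives a basis of the cluster algebra.
In the classical case we also prove a converse: the minors on a ray of weights are independent of all choices only if the ray lies in the $\bfg$-vector fan.
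Finally, we show that in affine type every element pointed at a tropical point is a minor up to frozen variables, and that this fails for a wild quiver with three vertices.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Fix a symmetrizable Kac-Moody group $\wh G$, with derived subgroup $G$, and a Coxeter element $c$.
The regular functions on the double Bruhat cell $G^{c,c^{-1}}$ form an acyclic cluster algebra $\cA_{dp}(c)$ with doubled principal coefficients \cite{BFZ05,YZ08,Wil13,RSW16}.
Two families of elements of this algebra are labeled by weights of $G$.
One consists of the cluster monomials $x_{\lambda;c}$, where $\lambda$ is the $\bfg$-vector.
The other consists of the restrictions of the \newword{principal generalized minors}
\[
  g\longmapsto \pi(gv).
\]
Here $v$ is an extremal vector of weight $\lambda$ in an integrable representation of $\wh G$, and $\pi$ is a linear form with $\pi(v)=1$ that kills all other weight spaces.
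We write $\Delta_{\pi,v}$ for the restriction.
Note that we ask only for the vector $v$ to be extremal, whereas \cite{RSW19} asks this of its whole weight space.

Yang and Zelevinsky showed that in finite type the cluster variables are minors \cite{YZ08}.
Rupel, Stella, and Williams extended this to preprojective and postinjective cluster variables, and conjectured it for regular ones \cite{RSW16}.
They later proved that every minor of weight $\lambda$ restricts to $x_{\lambda;c}$ when $\lambda$ lies in the doubled Cambrian fan \cite[Theorem~1.2]{RSW19}.
This leaves out two kinds of weights: the remaining $\bfg$-vectors, and the weights that label no cluster monomial at all.
For the latter $\Delta_{\pi,v}$ can depend on $v$ and $\pi$, so a theorem about all weights has to take a different form.

The right form is provided by the language of Qin \cite{Qin24}.
A weight $\lambda$ determines an exponent vector $\phi_t(\lambda)$ in each seed $t$, through the piecewise linear rule by which $\bfg$-vectors change under mutation of the initial seed.
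An element is \newword{compatibly pointed} at $\lambda$ if, for every $t$, it equals $x_t^{\phi_t(\lambda)}$ times a polynomial with constant term $1$ in the variables $\hat y_{k;t}$.
Our main result applies to all weights.
It also applies to representations of the quantum group, whose minors restrict to the quantum version of $\cA_{dp}(c)$ by the formula \eqref{eq:minor} below.

\begin{theorem}
\label{thm:main}
Let $\wh G$ be of any symmetrizable type and let $\lambda$ be any weight.
The restriction of every classical or quantum principal generalized minor of weight $\lambda$ is an element of $\cA_{dp}(c)$ that is compatibly pointed at $\lambda$.
\end{theorem}

A cluster monomial is the only element compatibly pointed at its $\bfg$-vector.
The theorem of \cite{RSW19}, freed of its Cambrian hypothesis and quantized, is thus a special case.

\begin{corollary}
\label{cor:monomials}
If $\lambda$ is the $\bfg$-vector of a cluster monomial, then every classical or quantum principal generalized minor of weight $\lambda$ restricts to $x_{\lambda;c}$.
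In the classical case the same holds for the minors of any weight representation of $G$ in which the weight $\lambda$ is extremal.
\end{corollary}

No other ray of weights enjoys this independence of choices, so the $\bfg$-vector fan can be read off from the representation theory of $\wh G$.

\begin{theorem}
\label{thm:converse}
A weight $\lambda$ is the $\bfg$-vector of a cluster monomial if and only if, for each $k\geq1$, all classical principal generalized minors of weight $k\lambda$ have the same restriction to $G^{c,c^{-1}}$.
\end{theorem}

\subsection*{Canonical bases}
Extremal vectors exist for every weight \cite{Kas94}.
In type $A_1^{(1)}$ their minors were used in \cite[Section~4]{RSW19} to complete the cluster monomials to a basis.
By Theorem~\ref{thm:main} this works in every type and for every choice.

\begin{corollary}
\label{cor:basis}
Choose one principal generalized minor of each weight, all classical or all quantum.
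Their restrictions form a basis of $\cA_{dp}(c)$ over the Laurent polynomials in the frozen variables, and this basis contains all cluster monomials.
\end{corollary}

In the classical case, let $\cM_\lambda$ be the set of restricted minors of weight $\lambda$, and let $\cP_\lambda$ be the set of elements compatibly pointed at $\lambda$.
The latter contains the elements labeled by $\lambda$ in the theta, generic, and triangular bases whenever these are defined \cite{Qin24}.
Theorem~\ref{thm:main} says that $\cM_\lambda\subseteq\cP_\lambda$, and it is natural to ask for equality.
Rupel and Stella proved such a statement in type $A_1^{(1)}$ \cite[Theorem~7.4]{RuS23}, and the comparison in other affine types is one of the motivations of \cite{RRS25}.

\begin{theorem}
\label{thm:equality}
\leavevmode
\begin{enumerate}
\item If $\wh G$ is of affine type, then $\cM_\lambda=\cP_\lambda$ for every $\lambda$.
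\item There is a symmetric type of rank three and a weight $\lambda$ for which $\cM_\lambda\neq\cP_\lambda$.
\end{enumerate}
\end{theorem}

We do not determine the indefinite types in which equality holds.

\subsection*{Perspective from quiver representations}
The coefficients of $\Delta_{\pi,v}$ are computed by applying to $v$ certain elements of Lusztig's canonical basis.
Each canonical basis element $b$ labels a family of modules over a preprojective algebra.
Our key result, Theorem~\ref{thm:hom}, says that if $bv\neq0$ then a general member $N$ of this family satisfies
\[
  \dim\Hom(R,N)\leq\max_{R\twoheadrightarrow C}\,\big(-\lambda(C)\big)
\]
for every rigid module $R$.
When $R$ is simple this is immediate from the definition of an extremal vector.
When $R$ runs over the rigid representations of the quiver defined by $c$, one gets exactly the inequalities that express pointedness in all seeds.
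We pass from the first case to the second by reflections at arbitrary vertices, which are available for the preprojective algebra, in place of the sink and source moves of \cite{RSW19}.
The use of $\Hom$ functions and reflection functors to study canonical bases comes from \cite{BK12,BKT14}.
The idea of simplifying a rigid object by reflections and Mukai's lemma is familiar from the study of spherical objects; see for instance \cite{BDL23}.

\subsection*{Organization}
Section~\ref{sec:cells} fixes conventions and shows that restricted minors lie in the cluster algebra.
Section~\ref{sec:rigid} establishes the inequality above.
In Section~\ref{sec:pointed} we deduce Theorem~\ref{thm:main} and its corollaries.
Section~\ref{sec:bases} contains the proofs of Theorems~\ref{thm:converse} and~\ref{thm:equality}.

\section{Minors on Coxeter double Bruhat cells}
\label{sec:cells}

In this section we expand restricted minors in the initial seed, and we check that they are Laurent polynomials in all other seeds.

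\subsection{Recollections on seeds and extremal vectors}
Let $\kk$ be algebraically closed of characteristic zero.
Let $A=(a_{ij})$ be an $n\times n$ Cartan matrix, choose positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and number the indices so that $c=s_1\cdots s_n$.
We treat two cases at once.
In the \newword{classical} case $\FF=\kk$ and $q^{1/2}=1$, and in the \newword{quantum} case $\FF=\kk(q^{1/2})$.
We put $q_i=q^{d_i}$ and $[a]_+=\max(a,0)$.
A weight $\lambda=\sum\lambda_i\omega_i$ of $G$ and an element $\beta=\sum\beta_i\alpha_i$ of the root lattice are identified with their coordinate vectors.

The exchange matrix $B$ has $b_{ij}=a_{ij}$ for $j<i$, $b_{ij}=-a_{ij}$ for $i<j$, and $b_{ii}=0$.
Let $\tB$ be the $3n\times n$ matrix obtained by placing two identity matrices below $B$, and let $\tb_k$ be its columns.
We regard weights as vectors in $\ZZ^{3n}$ by appending zeros.
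Fix any skew-symmetric form $\Lambda$ on $\ZZ^{3n}$, with values in $\frac12\ZZ$, such that $\Lambda(\tb_k,m)=d_km_k$.
The initial torus $\cT_{t_0}$ has an $\FF$-basis $\{X^m\}_{m\in\ZZ^{3n}}$ with $X^mX^{m'}=q^{\Lambda(m,m')}X^{m+m'}$.
These data define the cluster algebra $\cA_{dp}(c)$, with frozen variables inverted \cite{BZ05}.
Since $B$ is acyclic and $\tB$ has full rank, $\cA_{dp}(c)$ is the intersection of the tori $\cT_t$ of all seeds, and also the intersection of $\cT_{t_0}$ with its $n$ neighbors \cite{BFZ05,BZ05}.

Let $t'$ be the mutation of a seed $t$ in direction $k$.
For $m\in\ZZ^{3n}$ put
\[
  m'=m-2m_ke_k+m_k\big[\operatorname{sgn}(m_k)\,\tb_{k;t}\big]_+ .
\]
The monomials $Y_{k;t}=X_t^{\tb_{k;t}}$ satisfy $Y_{k;t'}=Y_{k;t}^{-1}$, and the exchange relation gives
\begin{equation}
\label{eq:mutation}
  X_t^m=\sum_r\qb{m_k}{r}_{q_k}X_{t'}^{m'+r\tb_{k;t'}}\qquad\text{if }m_k\geq0 .
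\end{equation}
The same holds with $(t,m)$ and $(t',m')$ interchanged.
Let $\phi_t$ be the composite of the maps $m\mapsto m'$ along the path from $t_0$ to $t$.
An element is \newword{compatibly pointed} at $\lambda$ if, for every $t$, its exponents in $\cT_t$ lie in $\phi_t(\lambda)+\tB_t\NN^n$ and the coefficient of $X_t^{\phi_t(\lambda)}$ is $1$.
The cluster monomial $x_{\lambda;c}$ has this property.
Moreover, $\lambda$ is the $\bfg$-vector of a cluster monomial exactly when the first $n$ coordinates of some $\phi_t(\lambda)$ are non-negative \cite{FZ07,NZ12,GHKK18,Tra11}.

Let $U$ be the enveloping algebra of the Lie algebra of $\wh G$ in the classical case, and its quantization in the quantum case.
We write $E_i,F_i$ for its Chevalley generators and $U_i$ for its $i$-th rank one subalgebra.
Our modules are integrable and graded by the weight lattice of $\wh G$, in which the simple roots are linearly independent.
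We say that a homogeneous vector has weight $\lambda$ if its weight restricts to $\lambda$ on the torus of $G$.
For such a vector $v\neq0$, put $r_iv=F_i^{(\lambda_i)}v$ if $E_iv=0$ and $r_iv=E_i^{(-\lambda_i)}v$ if $F_iv=0$.
Then $v$ is \newword{extremal} if $r_{i_1}\cdots r_{i_l}v$ is defined for every sequence of indices.
Kashiwara's extremal weight modules and their specializations at $q=1$ provide extremal vectors of all weights \cite[Section~8]{Kas94}.
Once $v$ is fixed, a linear form has \newword{degree} $\gamma$ if it kills all weight spaces except that of weight $\wt(v)+\gamma$.
A principal generalized minor is thus given by an extremal vector $v$ and a form $\pi$ of degree $0$ with $\pi(v)=1$.

For $\beta\in\NN^n$ put
\[
  E^\beta=E_n^{(\beta_n)}\cdots E_1^{(\beta_1)},\qquad F^\beta=F_1^{(\beta_1)}\cdots F_n^{(\beta_n)} .
\]
In the classical case, a general point of $G^{c,c^{-1}}$ factors as
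\[
  g=\exp(\bar u_1F_1)\cdots\exp(\bar u_nF_n)\,h\,\exp(u_nE_n)\cdots\exp(u_1E_1)
\]
with $h$ in the torus of $G$, so that
\begin{equation}
\label{eq:gv}
  gv=\sum_{\beta,\beta'}\bar u^{\beta'}u^\beta h^{\lambda+\beta}\,F^{\beta'}E^\beta v .
\end{equation}
In these coordinates the initial cluster variables are the $h^{\omega_i}$.
The frozen variables are $u_i$ and $\bar u_i$ multiplied by $h^{\omega_i+\sum_{j<i}a_{ji}\omega_j}$ \cite[Section~2]{RSW19}.
Hence $Y_{i;t_0}=u_i\bar u_ih^{\alpha_i}$, and
\begin{equation}
\label{eq:minor}
  \Delta_{\pi,v}=\sum_{\beta\in\NN^n}\pi(F^\beta E^\beta v)\,X^{\lambda+\tB\beta}.
\end{equation}
The sum is finite by integrability.
In the quantum case we take \eqref{eq:minor} as the definition of the restricted minor; compare the quantum factorization maps of \cite[Section~9]{BZ05}.

\subsection{The Laurent property}

\begin{proposition}
\label{prop:laurent}
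The element $\Delta_{\pi,v}$ lies in $\cA_{dp}(c)$.
\end{proposition}
\begin{proof}
Fix $k$; we show that $\Delta_{\pi,v}$ lies in the $k$-th neighbor of $\cT_{t_0}$.
Quantum integers in this proof are taken at $q_k$.
Put
\[
  \Phi_N(y)=\sum_r\qb Nr y^r=\prod_{j=1}^N(1+q_k^{N+1-2j}y).
\]
The product formula shows that
\begin{equation}
\label{eq:divides}
  \Phi_N(y)\text{ divides }\Phi_{N+j}(q_k^ey)\qquad\text{if }|e|\leq j\text{ and }e\equiv j\pmod 2 .
\end{equation}

Fix the coordinates $\beta_j$ for $j\neq k$, and let $r=\beta_k$ vary.
Put $\ell=-\lambda_k-\sum_{j<k}a_{kj}\beta_j$ and $p=-\sum_{j>k}a_{kj}\beta_j\geq 0$, so that the $k$-th coordinate of $\lambda+\tB\beta$ is $p-\ell$.
By \eqref{eq:mutation} it suffices to show that, when $\ell>p$, the polynomial
\[
  P(y)=\sum_r\pi(F^\beta E^\beta v)\,y^r=\sum_r\pi'\big(F_k^{(r)}Z'ZE_k^{(r)}v'\big)\,y^r
\]
is divisible by $\Phi_{\ell-p}$.
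Here $Z$ and $Z'$ collect the factors of $E^\beta$ and $F^\beta$ with index larger than $k$, while the factors with smaller index have been absorbed into $v'$ and $\pi'$.

The map $\partial(z)=zE_k-q_k^{-\langle\wt z|\alpha_k^\vee\rangle}E_kz$ is a twisted derivation, and the Serre relations say that $\partial^{1-a_{kj}}(E_j)=0$.
Thus $Z_s=\partial^s(Z)/[s]!$ vanishes for $s>p$.
Induction on $r$ gives
\[
  ZE_k^{(r)}=\sum_sq_k^{(r-s)(p-s)}E_k^{(r-s)}Z_s .
\]
Since $Z'$ commutes with $E_k$, we obtain
\[
  P(y)=\sum_{s=0}^pq_k^{-s(p-s)}P_s(q_k^{p-s}y),\qquad
  P_s(y)=\sum_{r\geq s}\pi'\big(F_k^{(r)}E_k^{(r-s)}w_s\big)y^r,
\]
where $w_s=Z'Z_sv'$ has weight $2s-\ell$ for $U_k$.
By \eqref{eq:divides} it is enough to prove that $\Phi_{\ell-s}$ divides $P_s$.

Only the simple $U_k$-summands in which the weight $-\ell$ occurs contribute to $P_s$.
We may therefore assume that $w_s=E_k^{(a+s)}w$, where $w$ is a lowest weight vector of weight $-\ell-2a$ and $a\geq0$.
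Then $P_s$ is a scalar multiple of
\[
  \sum_{r\geq0}\qb{a+r}{a+s}\qb{\ell+a}{r}y^r .
\]
For generic $q$ the first factor is a linear combination of the functions $r\mapsto q_k^{er}$ with $|e|\leq a+s$ and $e\equiv a+s\pmod 2$.
The sum is then divisible by $\Phi_{\ell-s}$, again by \eqref{eq:divides}.
As $\Phi_{\ell-s}$ is monic, the divisibility holds over $\ZZ[q^{\pm1}]$ and persists at $q=1$.
\end{proof}

\section{Extremal vectors and rigid modules}
\label{sec:rigid}

Our next goal is to bound the set of canonical basis elements that act non-trivially on an extremal vector.
We show that this set and the proposed bound transform in the same way under simple reflections.

\subsection{Recollections on preprojective algebras and canonical bases}
Choose a graph with an automorphism $\sigma$ whose vertex orbits are indexed by $1,\dots,n$, with no edge inside an orbit, and with $-a_{ij}$ edges joining each vertex of orbit $i$ to orbit $j$ \cite[14.1]{Lus93}.
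Orient its edges from larger to smaller indices to get an acyclic quiver $Q$.
Let $\langle\cdot,\cdot\rangle$ be the Euler form of $Q$ and $(\cdot,\cdot)$ its symmetrization.
We identify $\beta=\sum\beta_i\alpha_i$ with the $\sigma$-invariant dimension vector that equals $\beta_i$ at each vertex of orbit $i$.

Let $\Pi$ be the preprojective algebra of $Q$ over $\mathbb C$.
All $\Pi$-modules are finite-dimensional and nilpotent, and representations of $Q$ are regarded as $\Pi$-modules.
A module $R$ is \newword{rigid} if $\Ext^1_\Pi(R,R)=0$, and \newword{invariant} if $\sigma R\cong R$.
We write $\hom$ for $\dim\Hom$.
By \cite[Lemma~1]{CB00},
\begin{equation}
\label{eq:CB}
  \dim\Ext^1_\Pi(R,N)=\hom(R,N)+\hom(N,R)-(\udim R,\udim N).
\end{equation}
In particular, a representation of $Q$ is rigid over $\Pi$ if and only if it is rigid over $Q$.
For a weight $\lambda$ we put
\[
  \lambda(N)=\sum_i\lambda_i\sum_{x\in\text{orbit }i}\dim N_x,\qquad
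  h_R(\lambda)=\max_{R\twoheadrightarrow C}\big(-\lambda(C)\big).
\]
The function $h_R$ is additive on direct sums.
The next statement is Mukai's lemma.

\begin{lemma}
\label{lem:mukai}
Let $0\to K\to R\to L\to0$ be exact, with $R$ rigid and $\Hom(K,L)=0$.
Then $K$ and $L$ are rigid.
\end{lemma}
\begin{proof}
Embedding $Q$ as a full subquiver does not affect \eqref{eq:CB}, so we may assume that $Q$ is connected and not Dynkin.
Then $\Pi$ is $2$-Calabi-Yau, and $\Ext^2(L,K)\cong\Hom(K,L)^*=0$.
Any class in $\Ext^1(L,L)$ therefore lifts to $\Ext^1(L,R)$, and its pullback to $\Ext^1(R,L)$ comes from $\Ext^1(R,R)=0$.
This pullback map is injective because $\Hom(K,L)=0$.
Hence $L$ is rigid, and dually so is $K$.
\end{proof}

Let $\fI_i\subset\Pi$ be the ideal generated by the idempotents outside orbit $i$.
Write $\hd_iN=N/\fI_iN$, and let $\soc_iN$ be the largest submodule of $N$ supported on orbit $i$.
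The reflection functor $\Sigma^+_i=\fI_i\otimes_\Pi-$ is left adjoint to $\Sigma_i^-=\Hom_\Pi(\fI_i,-)$, and neither changes a module outside orbit $i$.
They are inverse equivalences between the modules with $\soc_i=0$ and those with $\hd_i=0$, and on these subcategories they act on dimension vectors by $s_i$ \cite[Section~2]{BK12}, \cite[Section~5]{BKT14}.
By \eqref{eq:CB} these equivalences preserve rigidity.
There is also an exact sequence
\begin{equation}
\label{eq:sigma}
  0\to N/\soc_iN\to\Sigma_i^-N\to\Ext^1_\Pi(\Pi/\fI_i,N)\to0 .
\end{equation}

Let $\bB$ be the canonical basis of Lusztig's $\ZZ[q^{\pm1}]$-form $U^+_\ZZ$ of the positive part of the quantum group.
In the classical case it acts on our modules by specialization.
Spans of subsets of $\bB$ are taken over $\ZZ[q^{\pm1}]$.
The left ideal $\sum_{r>m}U_\ZZ^+E_i^{(r)}$ is spanned by the $b\in\bB$ with $\varepsilon_i^*(b)>m$.
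Modulo this ideal,
\begin{equation}
\label{eq:iota}
  bE_i^{(m)}\equiv\iota_m(b)\qquad\text{if }\varepsilon_i^*(b)=0,
\end{equation}
where $\iota_m$ is a bijection from $\{\varepsilon_i^*=0\}$ to $\{\varepsilon_i^*=m\}$ \cite[14.3.2]{Lus93}.
Left multiplication similarly defines the functions $\varepsilon_i$, and it partitions $\bB$ into \newword{$i$-strings} $b,\tilde f_ib,\tilde f_i^2b,\dots$ with $\varepsilon_i(\tilde f_i^rb)=r$.

By \cite{KS97}, together with folding \cite[14.4]{Lus93}, \cite{Sav05}, each $b\in\bB$ labels a $\sigma$-stable irreducible component $\cZ_b$ of the variety of $\Pi$-modules of dimension vector $\wt b$.
A general $N\in\cZ_b$ has the following properties.
\begin{itemize}
\item At each vertex of orbit $i$, the modules $\hd_iN$ and $\soc_iN$ have dimensions $\varepsilon_i(b)$ and $\varepsilon_i^*(b)$.
\item The module $\fI_iN$ is general in the component of the first element of the $i$-string of $b$.
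\item If $b=\iota_m(b_0)$, then $N/\soc_iN$ is general in $\cZ_{b_0}$.
\end{itemize}
We write $\hom(R,b)$ for the value of $\hom(R,N)$ at a general $N\in\cZ_b$.
For weight reasons $E^\beta=\tilde f_n^{\beta_n}\cdots\tilde f_1^{\beta_1}1$ belongs to $\bB$.
By the first two properties, its component consists of the representations of $Q$ of dimension vector $\beta$.

Finally, consider $\sV_m=U^+_\ZZ/\sum_{r>m}U_\ZZ^+E_i^{(r)}$ as a quotient of a lowest weight Verma module whose lowest weight has $i$-th coordinate $-m$.
It is an integrable $U_i$-module with basis $\{\varepsilon_i^*\leq m\}$.
This basis is partitioned into finite initial segments of $i$-strings, which we call the \newword{strings of $\sV_m$}.
Each piece of $\sV_m$ with fixed degrees in the $E_j$, $j\neq i$, has finite rank.
Together with its basis, it agrees with the corresponding piece of an irreducible integrable module whose lowest weight has very negative coordinates at all $j\neq i$.
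We may thus use the standard properties of based modules \cite[Section~5]{Kas93a}, \cite[Chapter~27]{Lus93}.
If $b^+$ is the last element of a string and $b$ precedes it by $r$ steps, then:
\begin{enumerate}
\item[(S1)] $b^+$ occurs in $E_i^{(r)}b$, and $E_ib^+$ involves only elements of strictly longer strings;
\item[(S2)] if $E_ib^+$ lies in a $U_i$-submodule spanned by basis elements, then $F_i^{(r)}b^+\equiv b$ modulo that submodule;
\item[(S3)] $\varepsilon_i(b^+)=\langle\wt b^+|\alpha_i^\vee\rangle-m$.
\end{enumerate}

\subsection{Reflection at an arbitrary vertex}
Consider the subsets of $\bB$ that span a left ideal of $U_\ZZ^+$ and annihilate every extremal vector of weight $\lambda$.
Their union is again such a subset, and we denote its complement by $\bB_\lambda$.
Thus $bv\neq0$ for an extremal vector $v$ of weight $\lambda$ implies $b\in\bB_\lambda$.
Put
\[
  H_R(\lambda)=\sup_{b\in\bB_\lambda}\hom(R,b).
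\]
In this subsection we fix $i$ and $\lambda$ with $m=\lambda_i\geq0$, and we set $\lambda'=s_i\lambda$.
The last part of the next lemma adapts Kashiwara's argument for Demazure modules \cite{Kas93b}.

\begin{lemma}
\label{lem:strings}
\leavevmode
\begin{enumerate}
\item We have $\varepsilon_i^*=0$ on $\bB_\lambda$ and $\varepsilon_i^*\leq m$ on $\bB_{\lambda'}$.
\item If $\varepsilon_i^*(b)=0$, then $b\in\bB_\lambda$ if and only if $\iota_m(b)\in\bB_{\lambda'}$.
\item The set $\bB_{\lambda'}$ is a union of strings of $\sV_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $v\mapsto v'=F_i^{(m)}v$ is a bijection between the extremal vectors of weights $\lambda$ and $\lambda'$.
We have $v=E_i^{(m)}v'$, $E_iv=0$, and $E_i^{m+1}v'=0$, which gives (1).

By \eqref{eq:iota}, right multiplication by $E_i^{(m)}$ is a $U_\ZZ^+$-linear embedding $\sV_0\to\sV_m$ that sends each basis element $b$ to $\iota_m(b)$.
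Images and preimages of submodules spanned by basis elements are then of the same kind.
Since $bv=\iota_m(b)v'$, we get (2).

For (3), let $J$ be the set of basis elements of $\sV_m$ outside $\bB_{\lambda'}$.
Its span $\langle J\rangle$ is a $U_\ZZ^+$-submodule.
By (S1), any string that meets $J$ has its last element in $J$.
Let $N_l$ be the span of all strings of length at least $l$ that meet $J$.
We claim that $N_l$ is a $U_i$-submodule contained in $\sum_rF_i^{(r)}\langle J\rangle$.
We argue by descending induction on $l$ in each piece of finite rank.
If $b^+\in J$ ends a string of length $l$, then $E_ib^+$ lies in $\langle J\rangle$, hence in $N_{l+1}$ by (S1).
By (S2), the string of $b^+$ is congruent modulo $N_{l+1}$ to the basis $\{F_i^{(r)}b^+\}$ of the submodule generated by $b^+$.
This proves the claim.

It follows that $N_0=\sum_rF_i^{(r)}\langle J\rangle$.
As $F_i$ commutes with $E_j$ for $j\neq i$, the space $N_0$ is a $U_\ZZ^+$-submodule.
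Since $F_iv'=0$, the map $z\mapsto zv'$ on $\sV_m$ commutes with $F_i$, so $N_0$ annihilates every $v'$.
The maximality of $J$ now gives $N_0=\langle J\rangle$.
\end{proof}

\begin{proposition}
\label{prop:reflection}
If $\soc_iR=0$ and $R'=\Sigma_i^+R$, then
\[
  H_R(\lambda)=H_{R'}(\lambda')\qquad\text{and}\qquad h_R(\lambda)=h_{R'}(\lambda').
\]
\end{proposition}
\begin{proof}
Let $\varepsilon_i^*(b)=0$, and let $N$ be general in the component of $\iota_m(b)$.
By \eqref{eq:sigma} and adjunction,
\begin{equation}
\label{eq:compare}
  \hom(R,b)=\hom(R,N/\soc_iN)\leq\hom(R,\Sigma_i^-N)=\hom(R',\iota_m(b)),
\end{equation}
with equality if $\Ext^1(\Pi/\fI_i,N)=0$.
Parts (1) and (2) of Lemma~\ref{lem:strings} then give $H_R(\lambda)\leq H_{R'}(\lambda')$.

Since $\hd_iR'=0$, every map from $R'$ to a module $N$ lands in $\fI_iN$.
Thus $\hom(R',\cdot)$ is constant on $i$-strings.
By Lemma~\ref{lem:strings}(3), we may compute $H_{R'}(\lambda')$ using only elements $b^+\in\bB_{\lambda'}$ that end a string of $\sV_m$.
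Let $N$ be general in $\cZ_{b^+}$, and let $S$ be the simple module at a vertex of orbit $i$.
By \eqref{eq:CB} and (S3),
\[
  \dim\Ext^1(S,N)=\varepsilon_i^*(b^+)+\varepsilon_i(b^+)-\langle\wt b^+|\alpha_i^\vee\rangle=\varepsilon_i^*(b^+)-m\leq0 .
\]
Hence $\Ext^1(S,N)=0$ and $b^+=\iota_m(b)$ for some $b$, which lies in $\bB_\lambda$ by Lemma~\ref{lem:strings}(2).
Equality holds in \eqref{eq:compare} for this $b$, so $H_{R'}(\lambda')\leq H_R(\lambda)$.

Because $\lambda_i\geq0$, the maximum defining $h_R(\lambda)$ is attained at a quotient $C$ with $\soc_iC=0$.
Then $\Sigma_i^+C$ is a quotient of $R'$ with $\lambda'(\Sigma_i^+C)=\lambda(C)$.
Conversely, any quotient $C'$ of $R'$ has $\hd_iC'=0$, and the adjoint map $R\to\Sigma_i^-C'$ is surjective outside orbit $i$.
Its image $C$ satisfies $\lambda(C)\leq\lambda(\Sigma_i^-C')=\lambda'(C')$.
This proves the second equality.
\end{proof}

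\subsection{Reduction of rigid modules}

\begin{theorem}
\label{thm:hom}
Let $R$ be an invariant rigid $\Pi$-module and $v$ an extremal vector of weight $\lambda$.
If $b\in\bB$ and $bv\neq0$, then $\hom(R,b)\leq h_R(\lambda)$.
\end{theorem}
\begin{proof}
We prove $H_R(\lambda)\leq h_R(\lambda)$ for all $\lambda$ by induction on $\dim R$, the case $R=0$ being trivial.
If $R\neq0$, then $(\udim R,\udim R)=2\hom(R,R)>0$ by \eqref{eq:CB}.
So $\udim R$ pairs positively with the simple root at some vertex, and by invariance with those at all vertices of its orbit $i$.
Thus $s_i$ lowers the total dimension of $R$.

Suppose $\lambda_i\geq0$.
If $\soc_iR=0$, we conclude by Proposition~\ref{prop:reflection} and induction for $\Sigma_i^+R$.
Otherwise $L=R/\soc_iR$ is smaller than $R$, invariant, and rigid by Lemma~\ref{lem:mukai}.
Since $\varepsilon_i^*=0$ on $\bB_\lambda$, we get
\[
  H_R(\lambda)=H_L(\lambda)\leq h_L(\lambda)\leq h_R(\lambda).
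\]

Suppose $\lambda_i<0$.
If $\hd_iR=0$, we apply Proposition~\ref{prop:reflection} and induction to $\Sigma_i^-R$ and $s_i\lambda$.
Otherwise $K=\fI_iR$ is smaller than $R$, invariant, and rigid by Lemma~\ref{lem:mukai}.
For $b\in\bB_\lambda$ we have $\varepsilon_i^*(b)\leq-\lambda_i$, so
\[
  \hom(R,b)\leq\hom(K,b)+\hom(\hd_iR,b)\leq h_K(\lambda)-\lambda(\hd_iR).
\]
If $h_K(\lambda)=-\lambda(K/K')$, the right side equals $-\lambda(R/K')$, which is at most $h_R(\lambda)$.
\end{proof}

\section{Pointed minors}
\label{sec:pointed}

We now translate Theorem~\ref{thm:hom} into a statement about seeds.
The translation passes through the cluster algebra of the transposed matrix $B^T$.
Let $\bfg_{k;t}$ and $\sF_{k;t}$ be its $\bfg$-vectors and $F$-polynomials.
Given $\lambda$, define an affine map $\rho_t:\ZZ^n\to\ZZ^n$ by
\[
  \rho_t(\beta)_k=\bfg_{k;t}\cdot\beta+\max_\gamma(-\lambda\cdot\gamma),
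\]
where $\gamma$ runs over the exponents of $\sF_{k;t}$.
This map is injective, because the $\bfg$-vectors of a cluster form a basis.

\begin{lemma}
\label{lem:tropical}
In the seed $t$, the monomial $X^{\lambda+\tB\beta}$ equals $X_t^{\phi_t(\lambda)+\tB_t\rho_t(\beta)}$ times a power series in the $Y_{k;t}$ with non-zero constant term.
\end{lemma}
\begin{proof}
Each initial cluster variable is a monomial in $\cT_t$ times a polynomial in the $Y_{k;t}$ with non-zero constant term, and this monomial has the same exponent in the classical and quantum cases \cite{Tra11}.
So it suffices to treat the classical case.

Enlarge $B$ to a skew-symmetrizable matrix $\wh B$ by adding an index $0$ with $b_{i0}=\lambda_i$ and $b_{0i}=-d_i\lambda_i$.
We never mutate at $0$.
The rule defining $\phi_t$ is matrix mutation of the new column.
Hence $Y_{0;t}=X_t^{\phi_t(\lambda)}$ and $Y_{1;t},\dots,Y_{n;t}$ form a $Y$-pattern for $\wh B$ \cite[Proposition~3.9]{FZ07}.
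By \cite[Proposition~3.13]{FZ07}, $Y_{j;t_0}$ is a monomial in $Y_{0;t},\dots,Y_{n;t}$ times a ratio of $F$-polynomials.
These do not involve $Y_{0;t}$, and they have constant term $1$ \cite{GHKK18}.
The exponents of the monomials form the $C$-matrix of $t_0$ relative to $t$.
By \cite[Theorem~1.2]{NZ12}, this is the transpose of the $G$-matrix of $t$ relative to $t_0$ for $\wh B^T$.

Thus, in $X^{\lambda+\tB\beta}=Y_{0;t_0}\prod_jY_{j;t_0}^{\beta_j}$, the exponent of $Y_{0;t}$ is $1$ and that of $Y_{k;t}$ is $\wh\bfg_{k;t}\cdot(e_0+\beta)$, where $\wh\bfg_{k;t}$ is the $\bfg$-vector for $\wh B^T$.
To compute it, treat $0$ as a frozen index of $\wh B^T$, with row $\lambda$.
The separation formula \cite[Corollary~6.3]{FZ07} gives $\wh\bfg_{k;t}=\bfg_{k;t}-\min_\gamma(\lambda\cdot\gamma)\,e_0$.
\end{proof}

\begin{lemma}
\label{lem:criterion}
Let $z=\sum_\beta a_\beta X^{\lambda+\tB\beta}\in\cA_{dp}(c)$ with $a_0=1$.
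Suppose that $\rho_t(\beta)\in\NN^n$ for all $t$ whenever $a_\beta\neq0$.
Then $z$ is compatibly pointed at $\lambda$.
Moreover, $a_\beta\neq0$ whenever $\rho_t(\beta)=0$ for some $t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tropical}, the exponents of $z$ in $\cT_t$ lie in $\phi_t(\lambda)+\tB_t\NN^n$.
Let $\kappa_t$ be the coefficient of $X_t^{\phi_t(\lambda)}$, so that $\kappa_{t_0}=1$.
Let $t'$ be the mutation of $t$ in direction $k$.
By symmetry we may assume that $m=\phi_t(\lambda)$ has $m_k\geq0$.

The terms of $z$ in $\cT_t$ with exponent in $m+\ZZ\tb_{k;t}$ add up to $X_t^mP(Y_{k;t})$, where $P$ is a polynomial with $P(0)=\kappa_t$.
By \eqref{eq:mutation}, the same element is the sum of the terms of $z$ in $\cT_{t'}$ with exponent in $m'+\ZZ\tb_{k;t'}$.
If $P$ had positive degree $e$, then $z$ would involve the exponent $m'-e\,\tb_{k;t'}$, which is impossible.
So $P$ is constant, and \eqref{eq:mutation} gives $\kappa_{t'}=\kappa_t$.
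Hence $\kappa_t=1$ for all $t$.
The last claim follows, since only the unique $\beta$ with $\rho_t(\beta)=0$ can contribute to $\kappa_t$.
\end{proof}

The cluster pattern of $B^T$ is obtained by folding that of $Q$, a mutation at $k$ being replaced by the mutations at all vertices of orbit $k$ \cite{Dup08,Dem11}.
Combined with \cite{CK06,DWZ10}, this gives the following description.
To each seed $t$ corresponds an invariant support tilting representation $T_t$ of $Q$.
The initial cluster variables in $t$ are indexed by the orbits outside the support of $T_t$.
Any other cluster variable in $t$ corresponds to the $\sigma$-orbit of an indecomposable summand $M$ of $T_t$.
It satisfies $\bfg_{k;t}\cdot\beta=-\langle M,\beta\rangle$, and $\sF_{k;t}$ is the generating function of the Euler characteristics of the Grassmannians of quotients of $M$, with the variables in each orbit identified.

The subrepresentations of $M$ on which $\lambda$ is maximal are closed under sums.
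So among the quotients on which $-\lambda$ is maximal there is exactly one of least dimension, and its monomial cannot cancel in $\sF_{k;t}$.
We conclude that
\begin{equation}
\label{eq:rho}
  \rho_t(\beta)_k=
  \begin{cases}
    \beta_j&\text{if the $k$-th variable of $t$ is the $j$-th initial variable;}\\
    h_M(\lambda)-\langle M,\beta\rangle&\text{if it corresponds to $M$.}
  \end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $E^\beta v\neq0$, and let $M$ be an indecomposable summand of some $T_t$.
Let $e$ be the order of $\sigma$.
The module $R=M\oplus\sigma M\oplus\cdots\oplus\sigma^{e-1}M$ is invariant and rigid.
The component of $E^\beta$ consists of representations of $Q$, so Theorem~\ref{thm:hom} gives
\begin{equation}
\label{eq:bound}
  e\,\langle M,\beta\rangle=\langle R,\beta\rangle\leq\hom(R,E^\beta)\leq h_R(\lambda)=e\,h_M(\lambda).
\end{equation}
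By \eqref{eq:rho} we have $\rho_t(\beta)\in\NN^n$ for all $t$.
In view of \eqref{eq:minor} and Proposition~\ref{prop:laurent}, Lemma~\ref{lem:criterion} applies to $\Delta_{\pi,v}$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:monomials} and~\ref{cor:basis}]
We use Qin's results for classical and quantum upper cluster algebras of full rank that admit a green-to-red sequence \cite[Theorem~1.2.1, Lemma~3.4.12, and Theorem~4.3.1]{Qin24}.
They state that an element compatibly pointed at the $\bfg$-vector of a cluster monomial equals that monomial, and that any family containing one compatibly pointed element for each exponent vector is a basis.
Acyclic seeds admit green-to-red sequences.
Multiplication by frozen monomials preserves compatible pointedness up to a power of $q^{1/2}$.
So Theorem~\ref{thm:main} gives Corollary~\ref{cor:basis} and the first claim of Corollary~\ref{cor:monomials}.

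Now let $V$ be a weight representation of $G$ all of whose vectors of weight $\lambda$ are extremal, and let $v$ and $\pi$ define a minor of weight $\lambda$.
Placing a copy of $V_\mu$ in each weight of $\wh G$ that restricts to $\mu$, we obtain an integrable $U$-module in which $v$ lifts to an extremal vector.
Accordingly $\pi(gv)=\sum_\gamma f_\gamma(g)$, where $f_\gamma$ is given by a form of degree $\gamma$.
We already know that $f_0$ restricts to $x_{\lambda;c}$.

The hypothesis on $V$ implies that $V_{w\lambda\pm\alpha_i}=0$ whenever $\pm\langle w\lambda|\alpha_i^\vee\rangle\geq0$.
Hence $\pi$ is an extremal vector of weight $\lambda$ in the integrable part of the dual of $V$, on which we act through the transpose anti-automorphism exchanging $E_i$ and $F_i$.
The function $f_\gamma^T(g)=f_\gamma(g^T)$ is given by this extremal vector and a form of degree $-\gamma$.
For $\gamma\neq0$, both $f_0f_0^T$ and $f_0f_0^T+f_\gamma f_\gamma^T$ are therefore principal generalized minors attached to the extremal vector $v\otimes\pi$.
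Both restrict to $x_{2\lambda;c}$, so $f_\gamma f_\gamma^T$ vanishes on $G^{c,c^{-1}}$.
This cell is irreducible and stable under transposition, so $f_\gamma$ vanishes on it.
\end{proof}

\section{Minors outside the $\bfg$-vector fan}
\label{sec:bases}

In this section we work in the classical case and study the size of $\cM_\lambda$.
Taking direct sums of representations shows that $\cM_\lambda$ is an affine subspace of $\cP_\lambda$.
We produce elements of it from tensor products.
Directly from the definition, a tensor product of extremal vectors is extremal provided no real coroot takes strictly opposite signs on two of their weights.

\subsection{Dependence on the representation}
We need three standard facts about representations of $Q$.

First, every invariant basic support tilting representation is some $T_t$.
Indeed, invariant rigid representations correspond to rigid modules over the associated species \cite{DD06}, whose cluster complex is connected by mutations \cite{Hub11}.

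Second, let $I^\pm$ be the injective representation in which each vertex of orbit $i$ has multiplicity $[\pm\lambda_i]_+$, and let $M_\lambda$ be the kernel of a general map $I^-\to I^+$.
Then $M_\lambda$ is a general representation of an invariant dimension vector, and the socle of the cokernel is supported outside the support of $M_\lambda$ \cite{IOTW09}.

Third, for a rigid representation $T$ we have
\begin{equation}
\label{eq:schofield}
  h_T(\lambda)=\hom(T,M_\lambda).
\end{equation}
Indeed, a quotient $C$ of $T$ satisfies $-\lambda(C)=\hom(C,I^-)-\hom(C,I^+)\leq\hom(T,M_\lambda)$.
For the reverse inequality, replace $T$ by its largest quotient supported on the support of $M_\lambda$, which is rigid by Lemma~\ref{lem:mukai}.
On this support $-\lambda=\langle\cdot,M_\lambda\rangle$, and \eqref{eq:schofield} becomes Schofield's formula \cite[Theorem~5.4]{Sch92}.

The next lemma rests on an equivariant version of a theorem of Fei \cite{Fei23}, according to which each vertex of the Newton polytope of a general representation is detected by a cluster.

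\begin{lemma}
\label{lem:vertex}
Let $v$ be an extremal vector of weight $\lambda$, and let $\theta$ be a $\sigma$-invariant linear form on dimension vectors.
Let $L$ be the largest subrepresentation of $M_\lambda$ on which $\theta$ is maximal.
Then $\gamma=\udim L$ is $\sigma$-invariant, and $E^\gamma v\neq0$.
\end{lemma}
\begin{proof}
The set of dimension vectors of subrepresentations of $M_\lambda$ is $\sigma$-stable, so $\gamma$ is invariant.
Put $N=M_\lambda/L$.
The form $\theta$ is non-negative on quotients of $L$ and negative on non-zero subrepresentations of $N$, so $\Hom(L,N)=0$.
The general representation $M_\lambda$ has exactly one subrepresentation of dimension vector $\gamma$.
Hence $\langle L,N\rangle=0$ \cite{Sch92}, and $\Ext^1_Q(L,N)=0$.
In particular, $L$ is semistable for $\eta=-\langle\cdot,N\rangle$, and its stable factors admit no non-zero map to $N$.

By \cite{DSW07}, the number of subrepresentations just considered equals the dimension of the space of semi-invariants of weight $\eta$ in dimension $\gamma$.
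By \cite[Theorem~2.22]{DW11}, the spaces of weight $k\eta$ are then one-dimensional for all $k\geq0$.
So the moduli space of $\eta$-semistable representations of dimension vector $\gamma$ is a point.
Consequently the set of stable factors of $L$ is $\sigma$-stable.
Their $\Ext$-quiver has no oriented cycles, since it gives an \'etale local model of the moduli space \cite{AL03}.
The category of representations filtered by these factors therefore has a basic projective generator $T$.
It is invariant and rigid, $L$ lies in the torsion class $\Fac T$, and $\Hom(T,N)=0$.

The $\Ext$-projective objects of $\Fac T$ form an invariant support tilting representation $T_t$.
For each indecomposable summand $M$ of $T_t$, equation \eqref{eq:schofield} gives
\[
  h_M(\lambda)=\hom(M,M_\lambda)=\hom(M,L)=\langle M,\gamma\rangle .
\]
Also, $\gamma$ vanishes outside the support of $T_t$.
Thus $\rho_t(\gamma)=0$ by \eqref{eq:rho}.
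The last claim of Lemma~\ref{lem:criterion}, applied to any $\Delta_{\pi,v}$, shows that $E^\gamma v\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
One direction is Corollary~\ref{cor:monomials}.
For the other, suppose each $\cM_{k\lambda}$ is a point, and fix $v$ and $\pi$ defining a minor of weight $\lambda$.
Let $\Gamma$ be the finite set of non-zero vectors $\beta-\beta'$ with $F^{\beta'}E^\beta v\neq0$.
By \eqref{eq:gv}, for each $\gamma\in\Gamma$ there is a form $\xi_\gamma$ of degree $\gamma$ such that $\xi_\gamma(gv)$ is not identically zero on $G^{c,c^{-1}}$.
If $\gamma_1+\cdots+\gamma_k=0$ with $\gamma_j\in\Gamma$, then the forms
\[
  \pi^{\otimes k}\qquad\text{and}\qquad\pi^{\otimes k}+\xi_{\gamma_1}\otimes\cdots\otimes\xi_{\gamma_k},
\]
together with $v^{\otimes k}$, give distinct elements of $\cM_{k\lambda}$.
So $0$ is not in the convex hull of $\Gamma$, and some linear form $\theta$ is negative on $\Gamma$.
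We extend it $\sigma$-invariantly to all dimension vectors.

In particular $\theta(\beta)<0$ whenever $\beta\neq0$ and $E^\beta v\neq0$.
The representation $L$ of Lemma~\ref{lem:vertex} must then be zero, so $\theta$ is negative on all non-zero subrepresentations of $M_\lambda$.
Likewise $\theta(\beta)>0$ whenever $\beta\neq0$ and $F^\beta v\neq0$.
Twisting by the Chevalley involution replaces $(c,Q,\lambda)$ by $(c^{-1},Q^{\mathrm{op}},-\lambda)$.
The analogue of $M_\lambda$ is then dual to the cokernel of the map between projectives obtained from $I^-\to I^+$ by the inverse Nakayama functor.
This cokernel has $\tau^{-1}M_\lambda$ as a summand, so Lemma~\ref{lem:vertex} shows that $\theta$ is positive on all non-zero quotients of $\tau^{-1}M_\lambda$.

Therefore $\Ext^1_Q(M_\lambda,M_\lambda)\cong\Hom(\tau^{-1}M_\lambda,M_\lambda)^*=0$.
The $\Ext$-projective objects of $\Fac M_\lambda$ form some $T_t$, and the invariant lift of $\lambda$ is the $\bfg$-vector of a monomial in the corresponding cluster of $Q$.
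On invariant vectors, the maps $m\mapsto m'$ along an orbit compose to the corresponding map for $B$.
Hence the first $n$ coordinates of $\phi_t(\lambda)$ are non-negative.
\end{proof}

\subsection{The affine case}
Suppose $A$ is affine, and let $\delta$ be its minimal positive imaginary root.
Since $A\delta=0$, the weight $\nu=-\frac12B\delta$ has coordinates
\begin{equation}
\label{eq:nu}
  \nu_i=-\delta_i-\sum_{j<i}a_{ij}\delta_j=\delta_i+\sum_{j>i}a_{ij}\delta_j .
\end{equation}
The \newword{imaginary wall} is the closure of the complement of the $\bfg$-vector fan.
It consists of the vectors of level zero that have weakly the same sign as $\nu$ on each real coroot not orthogonal to $\nu$ \cite[Corollaries~1.3 and~4.9]{RS18}.

\begin{proof}[Proof of Theorem~\ref{thm:equality}(1)]
If $\lambda$ lies in the $\bfg$-vector fan, both sets equal $\{x_{\lambda;c}\}$.
Suppose it does not.
By \cite[Theorem~1.2.1]{Qin24}, the dimension of $\cP_\lambda$ is the number of $\beta\neq0$ such that $\phi_t(\lambda+\tB\beta)\in\phi_t(\lambda)+\tB_t\NN^n$ for all $t$.
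By the description of affine dominance regions in \cite{RRS25}, every such $\beta$ has the form $k\delta$, where $k\geq1$ and $\mu=\lambda-2k\nu$ lies in the imaginary wall.

Fix such a $k$.
Choose minors of weights $\nu$ and $\mu$, given by $(v,\pi)$ and $(v',\pi')$.
By \eqref{eq:nu}, the vectors $E^\delta v=r_n\cdots r_1v$ and $F^\delta v=r_1\cdots r_nv$ are non-zero.
Choose forms $\xi_\pm$ of degrees $\pm\delta$ with $\xi_+(E^\delta v)=\xi_-(F^\delta v)=1$.
By \eqref{eq:gv}, the product $\xi_+(gv)\xi_-(gv)$ equals $X^{2\nu+\tB\delta}$ times a polynomial in the $Y_{i;t_0}$ with constant term $1$.

Since $\mu$ lies in the imaginary wall, $v'\otimes v^{\otimes2k}$ is extremal of weight $\lambda$.
The two forms
\[
  \pi'\otimes\pi^{\otimes2k}\qquad\text{and}\qquad\pi'\otimes\pi^{\otimes2k}+\pi'\otimes(\xi_+\otimes\xi_-)^{\otimes k}
\]
give elements of $\cM_\lambda$ whose difference has lowest term $X^{\lambda+k\tB\delta}$.
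These differences are linearly independent as $k$ varies.
Hence $\dim\cM_\lambda\geq\dim\cP_\lambda$, and Theorem~\ref{thm:main} gives equality.
\end{proof}

\subsection{A pointed element that is not a minor}
Theorem~\ref{thm:hom} applies to all rigid $\Pi$-modules, whereas pointedness involves only those that are representations of $Q$.
We now show that the extra inequalities are not redundant.
Take
\[
  A=\begin{pmatrix}2&-2&-1\\-2&2&-1\\-1&-1&2\end{pmatrix},\qquad\lambda=(-26,-1,29),\qquad\beta=(2,5,5),
\]
so that $\mu=\lambda+B\beta=(-11,0,22)$.
Here $\sigma$ is trivial, and $Q$ has arrows $3\to2$ and $3\to1$ and two arrows $2\to1$.
Let $C$ be the indecomposable representation of dimension vector $(1,0,1)$.

\begin{lemma}
\label{lem:example}
Every rigid representation $M$ of $Q$ satisfies $\langle M,\beta\rangle+h_M(\mu)\leq h_M(\lambda)$.
\end{lemma}
\begin{proof}
Let $K\subset M$ be the smallest subrepresentation on which $\mu$ is maximal, and put $L=M/K$.
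Then $h_M(\mu)=-\mu(L)$, and
\[
  h_M(\lambda)\geq-\lambda(L)=-\mu(L)+\langle L,\beta\rangle-\langle\beta,L\rangle .
\]
It therefore suffices to show that $\langle\beta,L\rangle\leq0$ and $\langle K,\beta\rangle\leq0$.
From $\mu(L)\leq0$ we get $2\dim L_3\leq\dim L_1$, so $\langle\beta,L\rangle=5\dim L_3-13\dim L_1\leq0$.

The form $\mu$ is positive on all non-zero quotients of $K$ and non-positive on all subrepresentations of $L$.
So $K$ is rigid by Lemma~\ref{lem:mukai}.
Passing to a summand, we may assume that $K$ is indecomposable, with dimension vector $(x,y,z)$.
Then $K$ has only scalar endomorphisms, and $\langle K,K\rangle=1$.
We have $x<2z$ because $\mu(K)>0$, and $y\leq z$ because the simple at vertex $2$ is not a quotient of $K$.
Suppose for contradiction that $\langle K,\beta\rangle=2x+y-2z>0$.

If $x>2y$, then $\langle K,C\rangle=x-2y$ and $\langle C,K\rangle=z-y$ are both positive.
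So there are non-zero maps $K\to C\to K$.
The first is surjective, as the simple at vertex $1$ is not a quotient of $K$.
The composite is then an automorphism, and $K\cong C$.
This is impossible, because $\langle C,\beta\rangle=0$.

If $x\leq2y$, then $(x,y,z)$ lies in the cone defined by $x\leq2y$, $y\leq z$, and $2z\leq2x+y$.
This cone is spanned by $(2,1,1)$, $(1,2,2)$, and $(4,2,5)$, whose Gram matrix for $(\cdot,\cdot)$ is
\[
  -\begin{pmatrix}2&7&7\\7&2&11\\7&11&2\end{pmatrix}.
\]
Hence $\langle K,K\rangle<0$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}(2)]
The rigid module $R=\Sigma_2^+C$ has dimension vector $(1,3,1)$.
Its space at vertex $2$ is $C_1^{\oplus2}\oplus C_3$ and lies in the socle.
Dividing by $C_1^{\oplus2}$ leaves a representation of $Q$ of dimension vector $(1,1,1)$, so
\[
  \hom(R,E^\beta)\geq\langle(1,1,1),\beta\rangle=1 .
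\]
On the other hand $s_2\lambda=(-28,1,28)$, and Proposition~\ref{prop:reflection} gives $h_R(\lambda)=h_C(s_2\lambda)=0$.
By Theorem~\ref{thm:hom}, $E^\beta$ kills every extremal vector of weight $\lambda$.
Thus $X^{\lambda+\tB\beta}$ occurs in no element of $\cM_\lambda$.

Now choose $\Delta\in\cM_\lambda$ and $\Delta'\in\cM_\mu$, and put
\[
  f=\Delta+X^{\lambda+\tB\beta-\mu}\Delta' .
\]
The factor in front of $\Delta'$ is a frozen monomial, so $f\in\cA_{dp}(c)$.
The exponents of the second summand have the form $\lambda+\tB(\beta+\gamma)$ with $\gamma\in\NN^n$.
By \eqref{eq:bound} and Lemma~\ref{lem:example}, they satisfy
\[
  \langle M,\beta+\gamma\rangle\leq\langle M,\beta\rangle+h_M(\mu)\leq h_M(\lambda)
\]
for every indecomposable summand $M$ of every $T_t$.
By \eqref{eq:rho} and Lemma~\ref{lem:criterion} we get $f\in\cP_\lambda$.
Since $X^{\lambda+\tB\beta}$ has coefficient $1$ in $f$, we have $f\notin\cM_\lambda$.
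\end{proof}

\begin{thebibliography}{GHKK18}

\bibitem[AL03]{AL03} J.~Adriaenssens and L.~Le Bruyn, \emph{Local quivers and stable representations}, Comm. Algebra \textbf{31} (2003).

\bibitem[BDL23]{BDL23} A.~Bapat, A.~Deopurkar, and A.~Licata, \emph{Spherical objects and stability conditions on 2-CY quiver categories}, Math. Z. \textbf{303} (2023).

\bibitem[BK12]{BK12} P.~Baumann and J.~Kamnitzer, \emph{Preprojective algebras and MV polytopes}, Represent. Theory \textbf{16} (2012).

\bibitem[BKT14]{BKT14} P.~Baumann, J.~Kamnitzer, and P.~Tingley, \emph{Affine Mirkovi\'c-Vilonen polytopes}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem[BFZ05]{BFZ05} A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005).

\bibitem[BZ05]{BZ05} A.~Berenstein and A.~Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005).

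\bibitem[CK06]{CK06} P.~Caldero and B.~Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006).

\bibitem[CB00]{CB00} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000).

\bibitem[Dem11]{Dem11} L.~Demonet, \emph{Categorification of skew-symmetrizable cluster algebras}, Algebr. Represent. Theory \textbf{14} (2011).

\bibitem[DD06]{DD06} B.~Deng and J.~Du, \emph{Frobenius morphisms and representations of algebras}, Trans. Amer. Math. Soc. \textbf{358} (2006).

\bibitem[DSW07]{DSW07} H.~Derksen, A.~Schofield, and J.~Weyman, \emph{On the number of subrepresentations of a general quiver representation}, J. Lond. Math. Soc. \textbf{76} (2007).

\bibitem[DW11]{DW11} H.~Derksen and J.~Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier \textbf{61} (2011).

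\bibitem[DWZ10]{DWZ10} H.~Derksen, J.~Weyman, and A.~Zelevinsky, \emph{Quivers with potentials and their representations II}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Dup08]{Dup08} G.~Dupont, \emph{An approach to non-simply laced cluster algebras}, J. Algebra \textbf{320} (2008).

\bibitem[Fei23]{Fei23} J.~Fei, \emph{Tropical $F$-polynomials and general presentations}, J. Lond. Math. Soc. \textbf{107} (2023), arXiv:1911.10513.

\bibitem[FZ07]{FZ07} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem[GHKK18]{GHKK18} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[Hub11]{Hub11} A.~Hubery, \emph{The cluster complex of an hereditary artin algebra}, Algebr. Represent. Theory \textbf{14} (2011).

\bibitem[IOTW09]{IOTW09} K.~Igusa, K.~Orr, G.~Todorov, and J.~Weyman, \emph{Cluster complexes via semi-invariants}, Compos. Math. \textbf{145} (2009).

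\bibitem[Kas93a]{Kas93a} M.~Kashiwara, \emph{Global crystal bases of quantum groups}, Duke Math. J. \textbf{69} (1993).

\bibitem[Kas93b]{Kas93b} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993).

\bibitem[Kas94]{Kas94} M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994).

\bibitem[KS97]{KS97} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997).

\bibitem[Lus93]{Lus93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[NZ12]{NZ12} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012).

\bibitem[Qin24]{Qin24} F.~Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. \textbf{26} (2024), arXiv:1902.09507.

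\bibitem[RRS25]{RRS25} N.~Reading, D.~Rupel, and S.~Stella, \emph{Dominance regions for affine cluster algebras}, arXiv:2512.02218.

\bibitem[RS18]{RS18} N.~Reading and D.~Speyer, \emph{Cambrian frameworks for cluster algebras of affine type}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[RuS23]{RuS23} D.~Rupel and S.~Stella, \emph{Dominance regions for rank two cluster algebras}, Ann. Comb. \textbf{27} (2023), arXiv:2206.04778.

\bibitem[RSW16]{RSW16} D.~Rupel, S.~Stella, and H.~Williams, \emph{On generalized minors and quiver representations}, arXiv:1606.03440.

\bibitem[RSW19]{RSW19} D.~Rupel, S.~Stella, and H.~Williams, \emph{Affine cluster monomials are generalized minors}, Compos. Math. \textbf{155} (2019), arXiv:1712.09143.

\bibitem[Sav05]{Sav05} A.~Savage, \emph{A geometric construction of crystal graphs using quiver varieties: extension to the non-simply laced case}, Contemp. Math. \textbf{392} (2005).

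\bibitem[Sch92]{Sch92} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992).

\bibitem[Tra11]{Tra11} T.~Tran, \emph{$F$-polynomials in quantum cluster algebras}, Algebr. Represent. Theory \textbf{14} (2011).

\bibitem[Wil13]{Wil13} H.~Williams, \emph{Cluster ensembles and Kac-Moody groups}, Adv. Math. \textbf{247} (2013).

\bibitem[YZ08]{YZ08} S.-W.~Yang and A.~Zelevinsky, \emph{Cluster algebras of finite type via Coxeter elements and principal minors}, Transform. Groups \textbf{13} (2008).

\end{thebibliography}

\end{document}
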